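\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pa}{\partial}

\title{Singular Limits and Koenigs' Theorem\\ on Superintegrable Metrics in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koenigs proved that a surface of non-constant curvature has at most four linearly independent second-order constants of the motion, and he found the surfaces with four. The corresponding theorem is proved here for analytic metrics in every dimension $n\ge3$. For $n\neq4$, a Riemannian metric of non-constant curvature has at most $n(n+1)(n^2-n+6)/12$ independent second-order Killing tensors, with equality exactly for the $n$-dimensional Darboux--Koenigs spaces. For $n=4$ the bound is $36$, and it characterizes the complex projective and hyperbolic planes. The sharp bound is also found in every other signature and, for metrics with non-zero Weyl tensor, for Killing tensors of every order. The proofs contract an arbitrary metric to a superintegrable plane wave along a complex null geodesic.
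\end{abstract}

\section{Introduction}

Much of the work on superintegrable systems is devoted to classifying those whose constants of the motion are of second order in the momenta, see~\cite{MPW}. In two dimensions this theory goes back to a theorem of Koenigs~\cite{Koenigs}: the geodesic flow of a surface has six independent quadratic constants if the curvature is constant, and at most four otherwise. The surfaces with four are the Darboux spaces, which carry many of the known superintegrable systems~\cite{KKMW}. In three dimensions, the systems with nondegenerate potential on conformally flat spaces were classified by Capel and Kress~\cite{CK}, and Capel, Kress and Post~\cite{CKP} connected them by singular limits. Structure theory and examples for nondegenerate potentials in higher dimensions can be found in~\cite{KSV,Vollmer}.

Koenigs' question involves neither a potential nor conformal flatness. It asks which metrics have the most quadratic constants, that is, second-order Killing tensors. The maximum in dimension $n$ is $n(n+1)^2(n+2)/12$, attained in constant curvature~\cite{Takeuchi,Thompson}. For Killing vectors the next value is classical, and there is now a general theory of such gaps~\cite{KM,KT}. That theory concerns Lie algebras of vector fields, whereas second-order Killing tensors are not closed under the Poisson bracket. Their integrability conditions are known~\cite{HTY}, and they have been counted in special cases, notably on complex projective space~\cite{Eastwood} and on four-dimensional conformally flat plane waves~\cite{KeaneTupper}. As far as we know, the second largest dimension had not been determined for any $n\ge3$.

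Our purpose is to determine it for all $n\ge3$ and all signatures. Put
\begin{gather}\label{DI}
D_n=\frac{n^2(n^2-1)}{12}+\frac{n(n+1)}2,\qquad I_n=\frac{n^2(n^2-1)}{12}+n^2-n+2 .
\end{gather}
We prove that the largest number of independent second-order Killing tensors of an analytic metric of non-constant curvature is as follows (Theorems~\ref{thmI} and~\ref{thmR}).
\begin{center}
\begin{tabular}{c|ccc}
 & Riemannian & Lorentzian & other signatures, or complex\\ \hline
$n\ne4$ & $D_n$ & $I_n$ & $I_n$\\
$n=4$ & $36$ & $34$ & $36$
\end{tabular}
\end{center}
In the Riemannian case we also find all the extremal metrics. They are the Darboux--Koenigs spaces~\eqref{DK} for $n\neq 4$, and the complex projective and hyperbolic planes for $n=4$. Note that $D_2=4$ is Koenigs' number. For metrics with non-zero Weyl tensor we obtain the sharp bound for Killing tensors of every order (Theorem~\ref{thmN}). It also follows that no Riemannian system with non-constant potential has more second-order constants than the isotropic oscillator (Corollary~\ref{corV}).

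As in~\cite{CKP}, the limits we use combine a singular complex rotation with a scaling. Here they serve to classify: a limit cannot lose symmetries, so an unknown metric is controlled by its limits. This principle is due to Geroch~\cite{Geroch}, and the limit along a null geodesic is due to Penrose~\cite{Penrose}. The reduction to a curvature tensor of extreme weight is modelled on the work of Kruglikov and The~\cite{KT}.

Section~\ref{S2} recalls the facts we need, counts the Killing tensors of warped products and describes the limit. Section~\ref{S3} analyses the limiting systems. In Section~\ref{S4} we return to the original metric and prove the classification. Section~\ref{S5} discusses what remains open, and the extremal indefinite system is written out in the Appendix.

\section{Killing tensors and their limits}\label{S2}

Manifolds are connected and of dimension $n\ge3$. Metrics are real analytic or holomorphic, and real metrics are complexified locally. A Killing tensor of order $d$ is a constant of the geodesic motion that is a homogeneous polynomial of degree $d$ in the velocities. We write $\delta_d(g)$ for the dimension of the space of local Killing tensors, and $\delta=\delta_2$. The metric itself is counted.

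The Killing equation is of finite type: its solutions are the parallel sections of a linear connection built from finitely many derivatives of $g$, see~\cite{HTY}. Hence $\delta_d(g)$ does not depend on the point, it bounds the dimension of the space of global solutions, and it can only increase in a limit of metrics.

In flat space with coordinates $q$, the operators $E=\dot q\cdot\pa_q$ and $F=q\cdot\pa_{\dot q}$ generate an action of $\mathfrak{sl}_2$ on polynomials in $(q,\dot q)$. We use two standard consequences.
\begin{itemize}
\item[(F1)] $\ker F\cap\operatorname{im}E=0$.
\item[(F2)] If $0\ne f\in\ker E$ and $\deg_{\dot q}f-\deg_qf=j$, then $f\in\operatorname{im}E^r$ if and only if $r\le j$.
\end{itemize}
The Killing tensors of flat space are the elements of $\ker E$, that is, the polynomials in $\dot q$ and $q\wedge\dot q$~\cite{Takeuchi,Thompson}. Those of order $d$ and of degree $d-j$ in $q$ form the Schur module $\mathbb S_{(d,d-j)}\C^n$. For $d=2$ and $j=2,1,0$ the dimensions are
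\begin{gather}\label{dims}
n(n+1)/2,\qquad n(n^2-1)/3,\qquad n^2(n^2-1)/12 .
\end{gather}
The last number is also the value of $\delta$ for a space of constant curvature of dimension $n-1$.

\subsection{Darboux--Koenigs spaces}

Let $g_\kappa$ be a Riemannian metric of constant curvature $\kappa$ in dimension $n-1$. Any warped product of an interval with $g_\kappa$ can be written as
\begin{gather}\label{warp}
g=\frac{d\chi^2}{\psi(\chi)^2}+\frac{g_\kappa}{\psi(\chi)} .
\end{gather}
A direct computation shows that $g$ has constant curvature exactly when $\psi''=2\kappa$. We call $g$ a \emph{Darboux--Koenigs space} if, after a translation of $\chi$,
\begin{gather}\label{DK}
\psi=\kappa\chi^2+l+c\chi^{-2}\quad(c\ne0)\qquad\text{or}\qquad \psi=4\kappa\chi^2+l\quad(\kappa\ne0).
\end{gather}
For $\kappa>0$ these are among the metrics of Perlick~\cite{Perlick}; see also~\cite{BEHR}.

\begin{example}
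The metric $(1+|q|^2)|dq|^2$ is a St\"ackel transform of the isotropic oscillator. It has $\kappa=1$, $\chi^2=1+|q|^{-2}$ and $\psi=\chi^2-2+\chi^{-2}$. Its Killing tensors are spanned by the products of two angular momenta and the $n(n+1)/2$ functions $p_ip_j-q_iq_j\mathcal H$, where $\mathcal H=|p|^2/(1+|q|^2)$.
\end{example}

\begin{proposition}\label{propW}
If the metric \eqref{warp} has non-constant curvature, then $\delta(g)\le D_n$, with equality exactly for the Darboux--Koenigs spaces.
\end{proposition}

\begin{proof}
Let $L^2$ be the Hamiltonian of $g_\kappa$ and $D$ the derivative along its geodesic flow. For a constant $k$, let $\mathcal B(k)$ be the space of functions $b$, linear in the momenta of $g_\kappa$, with $D^2b+kL^2b=0$. This equation is of finite type, so $\mathcal B(k)$ is finite-dimensional and its elements extend to the simply connected model space.

If $\kappa=0$ and $\mathcal B(k)\neq0$, then $\mathcal B(k)$ contains an eigenvector $e^{\xi\cdot q}\beta(p)$ of the translations. Then $(\xi\cdot p)^2+k|p|^2=0$, which forces $k=0$. If $\kappa\neq0$, we may complexify and rescale to the unit sphere. The irreducible spaces of one-forms on the sphere have highest weight vectors $z^{j-1}dz$ and $z^{j-1}(z\,dw-w\,dz)$, $j\ge1$, where $z,w$ are linear functions~\cite{IT}. Along a generic great circle $z$ has the frequencies $\pm1$, and $z\dot w-w\dot z$ is a non-zero constant. So a single frequency, up to sign, occurs only for $j=1,2$. The frequencies are $1,2$ in the first series and $0,1$ in the second. For $\kappa\ne0$ and $k\ne\kappa$ we conclude that $\mathcal B(k)=0$, except that
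\begin{gather*}
\dim\mathcal B(0)=n(n-1)/2,\qquad \dim\mathcal B(4\kappa)=n(n+1)/2-1 .
\end{gather*}
Let $\mathcal T(k)$ be the space of functions $a$ with $Da\in\mathcal B(4k)$. By the same discussion its dimension is $n(n+1)/2$ if $k=\kappa$, it is $n+1$ if $4k=\kappa\ne0$, and it is $1$ otherwise.

The Hamiltonian of $g$ is $p^2+\psi L^2$ with $p=\psi p_\chi$. Write a Killing tensor as $ap^2+bp+C$. Comparing powers of $p$ in the Killing equation gives
\begin{gather}
b=b_0-\chi Da,\qquad C=C_0-\chi Db_0+\tfrac12\chi^2D^2a+\psi L^2a,\nonumber\\
DC_0-\chi D^2b_0+\tfrac12\chi^2D^3a+L^2\big[(\psi+\tfrac12\chi\psi')Da-\tfrac12\psi'b_0\big]=0,\label{weq}
\end{gather}
where $a,b_0,C_0$ do not depend on $\chi$. The solutions with $a=b_0=0$ form a space of dimension $n^2(n^2-1)/12$. It remains to count the pairs $(a,b_0)$.

Suppose $\psi'''\not\equiv0$. If $Da=0$, differentiating \eqref{weq} twice gives $b_0=0$. If some solution has $Da\ne0$, differentiating three times gives $(5\psi'''+\chi\psi'''')Da=\psi''''b_0$. After a translation of $\chi$ we then have $\psi=k\chi^2+j\chi+l+c\chi^{-2}$, and $b_0=0$ for all solutions. Equation \eqref{weq} now says that $j=0$, $a\in\mathcal T(k)$ and $D(C_0+lL^2a)=0$. So there are at most $n(n+1)/2$ independent pairs, with equality exactly in the first case of~\eqref{DK}.

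Suppose $\psi=k\chi^2+j\chi+l$ with $k\ne\kappa$. Then \eqref{weq} gives $a\in\mathcal T(k)$, and $b_0\in\mathcal B(k)$ whenever $Da=0$. The sum $\dim\mathcal T(k)+\dim\mathcal B(k)$ is less than $n(n+1)/2$ unless $k=4\kappa$. In that case we translate so that $j=0$. Every constant $a$ and every $b_0\in\mathcal B(4\kappa)$ then solve \eqref{weq} with $C_0=0$.
\end{proof}

\subsection{The limit along a null geodesic}

Put $m=n-2$, and let $\gamma$ be a complex null geodesic with affine parameter $u$ and tangent $k$. The Jacobi operator acts on $k^\perp/k$. In a parallel orthonormal frame it is a complex symmetric $m\times m$ matrix $A(u)$, which we call the \emph{profile} of $\gamma$. Take Fermi coordinates $(u,x,v)\in\C\times\C^m\times\C$ along $\gamma$, and give $u,x,v$ and their differentials the \emph{levels} $0,1,2$. Then~\cite{Penrose,BFW}
\begin{gather*}
g=g_A+(\text{terms of level}\ge3),\qquad g_A=2\,du\,dv+|dx|^2-\big(x\cdot A(u)x\big)du^2 .
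\end{gather*}
All dot products and squared norms are complex bilinear. The part of lowest level of a Killing tensor of $g$ is a Killing tensor of the plane wave $g_A$. These leading parts span a space of dimension $\delta_d(g)$, and so
\begin{gather}\label{her}
\delta_d(g)\le\delta_d(g_A).
\end{gather}
The trace of $A$ is $\operatorname{Ric}(k,k)$. If $e\perp k$ is null, then $e\cdot Ae$ is a highest weight component of the Weyl tensor. Consequently all profiles are \emph{scalar} (multiples of the identity) exactly when the Weyl tensor vanishes, and all profiles are zero exactly when $g$ has constant curvature. We call a profile \emph{null} if, for every $u$, $A(u)=w\otimes w$ with $w\cdot w=0$.

\section{Contractions}\label{S3}

In this section we bound $\delta(g_A)$. The scaling $(x,v)\mapsto(\lambda x,\lambda^2v)$ is a homothety of $g_A$, so each level can be treated separately.

\subsection{Non-scalar profile to null profile}

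For $n\ge4$ let
\begin{gather*}
g_N=2\,du\,dv+2\,dy\,dz+|dw|^2-(u\,dy-y\,du)^2,\qquad w\in\C^{n-4}.
\end{gather*}
The substitution $v\mapsto v-uy^2$, $z\mapsto z+u^2y/2$ preserves levels and turns $g_N$ into the plane wave with $x=(y,z,w)$ and $x\cdot Ax=3y^2$. Let $\mathsf e\in\mathfrak{so}(n,\C)$ send $v\mapsto-y$, $z\mapsto u$ and annihilate the other coordinates.

\begin{proposition}\label{propN}
For every $d$,
\begin{gather}\label{Nd}
\delta_d(g_N)=N_{n,d}:=\sum_{j=0}^d\dim\ker\big(\mathsf e^{\,j+1}\text{ on }\mathbb S_{(d,d-j)}\C^n\big).
\end{gather}
If $A$ is not scalar, then at each level $g_A$ has at most as many independent Killing tensors as $g_N$.
\end{proposition}

\begin{proof}
The Hamiltonian of $g_N$ is the flat one plus $\ell^2$, where $\ell=up_z-yp_v$. Identify momenta with velocities by the flat metric. The derivative along the flow is then $E+\ell\mathsf e$, and both $\ell$ and $\mathsf e$ commute with $E$, with $F$ and with each other. Let $f_0\in\mathbb S_{(d,d-j)}\C^n$ be the lowest term in the Taylor expansion of a Killing tensor, and $f_r$ the term whose degree is higher by $2r$. Then $Ef_r=-\ell\mathsf ef_{r-1}$, so $E^rf_r=(-\ell\mathsf e)^rf_0$. By (F2), $\mathsf e^{j+1}f_0=0$. Conversely, if $\mathsf e^{j+1}f_0=0$, the recursion is solved by suitable multiples $f_r$ of $(\ell\mathsf eF)^rf_0$ for $r\le j$, with $f_r=0$ for $r>j$. This proves \eqref{Nd}.

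If $A(0)$ is not scalar, choose coordinates $x=(y,z,w)$ with $|dx|^2=2\,dy\,dz+|dw|^2$ in which $y^2$ has coefficient $3$ in $x\cdot A(0)x$. Under $(u,v,y,z)\mapsto(\epsilon u,v/\epsilon,y/\epsilon,\epsilon z)$, the metric $g_A$ tends as $\epsilon\to0$ to the plane wave with $x\cdot Ax=3y^2$. This contraction preserves levels.
\end{proof}

\begin{lemma}\label{lemN}
The number $N_n=N_{n,2}$ is given by
\begin{gather}\label{Nn}
N_n=D_n-\tfrac13(n-6)(n^2-6n+17).
\end{gather}
In particular $N_4=36$, $N_5=D_5+4$, $N_6=D_6$, and $N_n<D_n$ for $n\ge7$. The metric $g_N$ has at least two independent second-order Killing tensors of level $5$ and at least one of level $6$. For $n=5$ it has $51$ of level at most $3$.
\end{lemma}

\begin{proof}
Complete $\mathsf e$ to an $\mathfrak{sl}_2$-triple with weight $1$ on $u,y$, weight $-1$ on $v,z$ and weight $0$ on $w$. The map $\mathsf e^r$ from weight $h-2r$ to weight $h$ is onto if $h\ge r$ and injective if $h\le r$. Put $i=n-4$. In $\mathbb S_{(2,1)}$ the weights $2,3$ have multiplicities $4i,2$, so $\mathsf e^2$ has rank $4i+4$. In $\mathbb S_{(2,2)}$ the weights $1,2,3,4$ have multiplicities
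\begin{gather*}
d_1=\tfrac23i(i^2-1)+8i,\qquad d_2=2i^2+i+4,\qquad d_3=2i,\qquad d_4=1,
\end{gather*}
and $\mathsf e$ has rank $d_1+2(d_2+d_3+d_4)$. On $\mathbb S_{(2)}$ we have $\mathsf e^3=0$. Subtracting the ranks from the sum of \eqref{dims} gives \eqref{Nn}.

Let $\zeta=v\dot y-y\dot v$. Then $\dot v\zeta$, $(u\dot v-v\dot u-y\dot z+z\dot y)\zeta$ and $\zeta^2$ lie in the kernels in \eqref{Nd}. Their levels are $5$, $5$, $6$.

For $n=5$, flat space has $1,6,23,28$ Killing tensors of levels $0,1,2,3$. The operator $\mathsf e$ lowers the level by one. The lowest level in $\mathbb S_{(2,1)}$ is $1$, with weights $1,2,3$. The lowest level in $\mathbb S_{(2,2)}$ is $2$, with weights $0,1,2,2,3,4$. So there are no conditions below level $3$, and $2+5$ conditions at level $3$.
\end{proof}

\subsection{Level four}

From now on Killing tensors are of second order unless stated otherwise. Write $\pi=\dot u$, $p=\dot x$, $\nu=\dot v$, $a=x\cdot Ax$ and $Z=vp-\nu x$, and let a prime denote $\pa_u$. We now use $E=p\cdot\pa_x+\nu\pa_v$ and $F=x\cdot\pa_p+v\pa_\nu$. The derivative along the geodesics of $g_A$ is
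\begin{gather*}
\DD=E+\pi\big(\pa_u+2(x\cdot Ap)\pa_\nu\big)+\pi^2\big(\tfrac12a'\pa_\nu-Ax\cdot\pa_p\big).
\end{gather*}
So $K=K_0+\pi K_1+\pi^2K_2$ is a Killing tensor if and only if $EK_0=0$ and
\begin{gather}
EK_1=-K_0'-2(x\cdot Ap)\pa_\nu K_0,\label{k1}\\
EK_2=-K_1'-2(x\cdot Ap)\pa_\nu K_1+Ax\cdot\pa_pK_0-\tfrac12a'\pa_\nu K_0,\label{k2}\\
K_2'=Ax\cdot\pa_pK_1-\tfrac12a'\pa_\nu K_1.\label{k3}
\end{gather}
The first condition says that $K_0$ is a quadratic form in $p$, $\nu$, $x\wedge p$ and $Z$, whose levels are $1,2,2,3$. At levels $\ge4$ the operator $E$ is injective on polynomials of degree at most one in the velocities. There $K_0$ determines $K$, and in particular there are no levels above $6$. The \emph{$v$-degree} of a term is its degree in $(v,\nu)$.

At level $4$ we have
\begin{gather*}
K_0=\sigma\nu^2+p\cdot TZ+\nu\,\omega(x,p)+S(x\wedge p,x\wedge p).
\end{gather*}
Here the scalar $\sigma$, the symmetric matrix $T$, the two-form $\omega$ and the quadratic form $S$ depend on~$u$. Put $\tau=x\cdot Tx$. Equation \eqref{k1} and (F1) give
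\begin{gather*}
K_1=-\sigma'v\nu-v\big(x\cdot T'p+\omega'(x,p)\big)+\nu(\tau'-2\sigma a)-a\,\omega(x,p)+\tfrac13(a\,x\cdot Tp+\tau\,x\cdot Ap).
\end{gather*}
Setting $p=x$ in \eqref{k2} and using Euler's identity, we find
\begin{gather}
K_2=\tfrac12\sigma''v^2+vG+\sigma a^2-\tfrac23a\tau'-\tfrac1{24}a'\tau,\qquad G=\tfrac12\tau''+\sigma'a+x\cdot ATx,\nonumber\\
3\tau''=2(\sigma a)'+2\omega(x,Ax)-4x\cdot ATx.\label{e1}
\end{gather}
The parts of \eqref{k3} of $v$-degree one and zero are, after using \eqref{e1} in the latter,
\begin{gather}
G'+x\cdot AT'x+\omega'(x,Ax)=\tfrac12\sigma'a',\label{e2}\\
40a\big((\sigma a)'+\omega(x,Ax)+x\cdot ATx\big)=15a'\tau'+3a''\tau+24\tau\,x\cdot A^2x.\label{e3}
\end{gather}

\begin{lemma}\label{lem4}
If $n=5$ and $A$ is neither scalar nor null, then level $4$ has dimension at most $13$.
\end{lemma}

\begin{proof}
Fix a generic value of $u$. The tensor $K$ is determined by the values there of $\sigma,\sigma',\sigma''$, $T,T'$, $\omega,\omega'$ and $S$. The $\omega\in\mathfrak{so}(3,\C)$ with $[\omega,A]\in\C A$ form a subalgebra $\mathfrak s$ of dimension at most one. Otherwise $A$ would be an eigenvector of a Borel subalgebra, and hence scalar or null.

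First consider the solutions with $\sigma,\sigma',T,T',\omega$ equal to zero at this value. By \eqref{e1} and \eqref{e2}, $\sigma''a+\omega'(x,Ax)=0$. So $\omega'\in\mathfrak s$, and $\omega'$ determines $\sigma''$. If also $\omega'=0$, then \eqref{k2} gives $S(x\wedge Ax,x\wedge p)=0$. Viewing $S$ as a symmetric $3\times3$ matrix, this says that $S(x\times Ax)=l(x)x$ for a linear form $l$. If $l\ne0$, then $S$ is invertible and $x\cdot S^{-1}x=0$ for all $x$, which is impossible. So $S$ annihilates the span of the vectors $x\times Ax$. The orthogonal complement of this span is the stabilizer of $A$, which lies in $\mathfrak s$. Thus $S$ lies in a space of dimension at most one, and these solutions form a space of dimension at most $2$.

It remains to show that the values $(\sigma,\sigma',\omega,T,T')$ lie in a space of dimension at most $11$. If $A'\ne0$, then \eqref{e3} determines $T'$ from the other $2+3+6$ values. If $A$ is constant, then \eqref{e3} reads
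\begin{gather*}
5a\big(\sigma'a+\omega(x,Ax)+x\cdot ATx\big)=3\tau\,x\cdot A^2x .
\end{gather*}
If $A^2\notin\C A$, this makes $\tau$ divisible by a fixed non-constant factor of $a$. If $A^2=\lambda A$, then $\lambda\neq0$ because $A$ is not null. Cancelling $a$, we see that $\tau$ vanishes on $\ker A$ and is a multiple of $|x|^2$ on $\operatorname{im}A$. In both cases $T(u)$, and hence $T'(u)$, lies in a fixed space of dimension at most $3$. This again leaves $2+3+3+3=11$ values.
\end{proof}

\subsection{Levels five and six}

\begin{lemma}\label{lem56}
If $g_A$ has a non-zero Killing tensor of level $5$, then $A$ is null. If it has one of level $6$, then $A$ is null and constant.
\end{lemma}

\begin{proof}
At level $5$ we have $K_0=\nu\,\beta\cdot Z+\Gamma(x\wedge p,Z)$, with a vector $\beta(u)$ and a bilinear form $\Gamma(u)$. Put $\Gamma_x=\Gamma(x\wedge p,x)$ and $\Gamma_p=E\Gamma_x$, so that $\Gamma(x\wedge p,Z)=v\Gamma_p-\nu\Gamma_x$. In $v$-degree zero, \eqref{k1} says that $(x\cdot Ap)\Gamma_x\in\operatorname{im}E$. Now
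\begin{gather*}
3(x\cdot Ap)\Gamma_x=E(a\Gamma_x)+\big[(x\cdot Ap)\Gamma_x-a\Gamma_p\big],
\end{gather*}
and $F$ annihilates the bracket. By (F1),
\begin{gather}\label{g0}
(x\cdot Ap)\Gamma_x=a\Gamma_p .
\end{gather}
Let $vf(x,p)+\nu h(x)$ be the part of $K_1$ of $v$-degree one. Equation \eqref{k1} gives
\begin{gather}\label{g1}
Ef=-\Gamma_p'-2(x\cdot Ap)(\beta\cdot p),\qquad f+Eh=\Gamma_x'+4(x\cdot Ap)(\beta\cdot x).
\end{gather}
Setting $p=x$ gives $f(x,x)=-a\,\beta\cdot x$ and $h=\frac53a\,\beta\cdot x$. Suppose that $A$ is not null, and work near a generic $u$. We show that $K_0=0$.

\emph{Rank at least two.} The polynomial $x\cdot Ap$ is irreducible, so $a$ divides $\Gamma_x$ by \eqref{g0}. The quotient is a linear form in $p$ alone which vanishes for $p=x$. Hence $\Gamma_x=\Gamma_p=0$. Eliminating $f$ from \eqref{g1} and inserting $h$ gives $(x\cdot Ap)(\beta\cdot p)=(p\cdot Ap)(\beta\cdot x)$. So $\beta=0$.

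\emph{Rank one.} Let $A=w\otimes w$ with $w\cdot w\ne0$. By \eqref{g0}, $\Gamma(x\wedge p,Z)=(w\cdot Z)\,\omega(x,p)$ for a two-form $\omega$. Suppose first that $\beta\equiv0$. Then \eqref{k1} and (F1) give $K_1=0$. Next, \eqref{k2} and (F1) give
\begin{gather*}
v(w\cdot w)\,\omega(x,p)+(w\cdot Z)\,\omega(x,w)=0
\end{gather*}
in $v$-degree one. So $\omega=0$.

It remains to exclude $\beta\ne0$. In $v$-degree two, \eqref{k1}--\eqref{k3} give the terms $-v\,\beta'\cdot Z$ of $K_1$ and $v^2\beta''\cdot x$ of $K_2$, together with
\begin{gather}\label{g2}
3\beta''=A\beta,\qquad A'\beta+4A\beta'=0 .
\end{gather}
In $v$-degree one, set $p=x$ in \eqref{k2} and eliminate $K_2$ between the coefficients of $v$ and $\nu$. The result is
\begin{gather}\label{g3}
5(w'\cdot x)(\beta\cdot x)+4(w\cdot x)\big(\beta'\cdot x+\omega(x,w)\big)=0 .
\end{gather}
Therefore $w'$ or $\beta$ is a multiple of $w$. In both cases $(w\cdot w)(w'\cdot\beta)=(w'\cdot w)(w\cdot\beta)$. Call this number $X$, and put $Y=(w\cdot w)(w\cdot\beta')$. Equation \eqref{g3} at $x=w$ gives $5X+4Y=0$, and the second equation of \eqref{g2} gives $2X+4Y=0$. So $X=Y=0$, and that equation reduces to $(w\cdot\beta)w'=0$. If $w\cdot\beta\neq0$, then $w'=0$ and $0=3(w\cdot\beta')'=(w\cdot w)(w\cdot\beta)$, a contradiction. Hence $w\cdot\beta=0$, $\beta''=0$, and $w'$ is a multiple of $w$.

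The metric $g_A$ is thus the product of a three-dimensional plane wave and a flat space, and $\beta$ is tangent to the flat factor. Let $z$ be a flat coordinate in which $\beta$ has a non-zero component. We now write $\beta$ for this component and $A$ for the scalar profile of the first factor. Scaling a flat coordinate preserves geodesics. So the part of $K$ that is linear in $(z,\dot z)$ and free of the other flat variables is a Killing tensor. It has the form $\dot z\,\Xi-z\,\DD\Xi$ with $\DD^2\Xi=0$. Then $\DD\Xi$ and $u\DD\Xi-\pi\Xi$ are Killing tensors of level $4$ of the first factor, with data $(\sigma,T)=(\beta,T)$ and $(u\beta,uT)$. For $m=1$, equations \eqref{e1} and \eqref{e2} read
\begin{gather*}
3T''+4AT=2(\sigma A)',\qquad T'''+4AT'+2A'T+2\sigma''A+\sigma'A'=0 .
\end{gather*}
Comparing the two solutions gives $3T'=\beta A$ and $3T''+4AT+4\beta'A+\beta A'=0$. Together with the first equation above, these yield $4AT=(\beta A)'=-\beta'A$. So $T=-\beta'/4$ is constant, and $\beta A=3T'=0$. This contradiction proves the first claim.

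At level $6$ we have $K_0=Z\cdot BZ$ with $B\ne0$ symmetric. For each solution of $\xi''+A\xi=0$, the vector field $\xi\cdot\pa_x-(\xi'\cdot x)\pa_v$ is a Killing vector. The derivative of $K$ along a suitable one is a non-zero Killing tensor of level $5$, so $A$ is null. In $v$-degree two, \eqref{k1}, \eqref{k2} and (F1) give $B'=0$ and $BA=0$, and $K_1$ has no such part. In $v$-degree one, the argument for \eqref{g0} shows that $K_1$ has the part $\frac43a\,x\cdot BZ$. The right side of \eqref{k2} in $v$-degree one is then $-\frac13a'\,x\cdot BZ$. It is annihilated by $F$, so $A'=0$.
\end{proof}

Combining Proposition~\ref{propN} with the three lemmas gives the following.

\begin{corollary}\label{corN}
If $A$ is neither scalar nor null, then $\delta(g_A)\le N_n-3$. If moreover $n=5$, then $\delta(g_A)\le51+13=64$.
\end{corollary}

\subsection{Scalar profiles}

Let $A\not\equiv0$ be scalar. Take solutions $\xi_0,\xi_1$ of $\xi''+A\xi=0$ with Wronskian $1$, and put $s=\xi_1/\xi_0$, $u=U(s)$ and $V=dU/ds=\xi_0^2$. The substitution $x\mapsto\xi_0x$, $v\mapsto v-\frac12\xi_0\xi_0'|x|^2$ preserves levels and gives
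\begin{gather}\label{conf}
g_A=V(s)\big(2\,ds\,dv+|dx|^2\big).
\end{gather}
The function $U$ is defined up to M\"obius transformations of $s$ and affine transformations of $u$. We call its class the \emph{type} of the profile. Since $2A$ is the Schwarzian derivative of $s(u)$, the function $U$ is not a M\"obius function. Three types will matter:
\begin{gather}\label{types}
U=s^2:\ A=\frac3{16u^2},\qquad U=s+\frac1s:\ A=\frac3{(u^2-4)^2},\qquad U=s^{1/2}:\ A=-\frac3{4u^2}.
\end{gather}
For real four-dimensional waves of this kind the Killing tensors were found by Keane and Tupper~\cite{KeaneTupper}.

\begin{proposition}\label{propS}
For type $s^2$ we have $\delta(g_A)=I_n$. For type $s+1/s$, and for type $s^{1/2}$ with $n=3$, we have $\delta(g_A)\le D_n$. In all other cases $\delta(g_A)<D_n$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the Hamiltonian of \eqref{conf}. The momentum $p_v$ and the functions
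\begin{gather}\label{bct}
c=p_x/p_v,\qquad b=x-sc,\qquad \varepsilon=\mathcal H/(2p_v^2),\qquad t=v+\tfrac12x\cdot c-\varepsilon U
\end{gather}
are $2n-1$ independent constants of the motion. A Killing tensor of level $e$ is therefore $p_v^2f(b,c,t,\varepsilon)$, where $f$ is a polynomial of weight $e$, with $b,c$ of weight $1$ and $t,\varepsilon$ of weight~$2$. Put $\nu=p_s/p_v$, so that $\varepsilon=(\nu+\frac12|c|^2)/V$. The condition on $f$ is that it has degree at most two in $(c,\nu)$ at each point $(s,x,v)$.

The solutions independent of $t,\varepsilon$ are the Killing tensors of the flat space with coordinates $(s,x)$. There are $n^2(n^2-1)/12$ of them, and we count modulo these. Level $2$ contributes $t$ and $\varepsilon$. Levels above $4$ contribute nothing, by Lemma~\ref{lem56}. Let $\PP_j$ be the space of polynomials in $s$ of degree at most $j$, and put
\begin{gather*}
r_1=\dim\{(\lambda,\mu)\in\PP_1^2:(\mu-U\lambda)/V\in\PP_3\},\\
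r_2=\dim\{(\lambda,\mu)\in\C^2:(\mu-U\lambda)/V\in\PP_2\},\\
r_3=\dim\{(\lambda,\mu)\in\PP_2^2:\mu=U\lambda\},\\
r_4=\dim\{\sigma\in\C[u]:\deg\sigma\le2,\ \sigma(U)/V^2\in\PP_4\}.
\end{gather*}

At level $3$, $f=t\lambda+\varepsilon\mu+C$, where $\lambda,\mu$ are linear and $C$ is cubic in $(b,c)$. At $x=v=0$ we have $b=-sc$ and $t=-U\varepsilon$, and the terms cubic in $c$ must cancel. So this level contributes at most $mr_1$.

At level $4$, $f=\hat\sigma(t,\varepsilon)+t\lambda+\varepsilon\mu+Q$, where $\hat\sigma$ is a quadratic form, $\lambda,\mu$ are quadratic and $Q$ is quartic in $(b,c)$. By averaging over $O(m)$, every $\hat\sigma$ that occurs does so for an invariant $f$. For such an $f$, put $\sigma(u)=\hat\sigma(-u,1)$ and write $\lambda(s),\mu(s),Q(s)$ for the values at $b=-sc$, $|c|^2=1$. At $x=v=0$ the function $f$ must be a multiple of $\nu^2$, which gives
\begin{gather}\label{sig}
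\sigma(U)=4QV^2,\qquad \lambda U-\mu=4QV .
\end{gather}
So $\hat\sigma$ contributes at most $r_4$.

Now let $\hat\sigma=0$, with $f$ no longer assumed invariant. The same condition says that $\mu-U\lambda$ and $Q$ vanish at $b=-sc$. So the restrictions of $\lambda,\mu$ to $b=-sc$ contribute at most $\binom{m+1}2r_3$. If these restrictions vanish, then $\lambda,\mu$ are linear in $b\wedge c=x\wedge c$. The terms cubic in $c$ at a general point then give
\begin{gather*}
|c|^2(\mu-U\lambda)(x\wedge c)/(2V)+x\cdot(\pa_bQ)(-sc,c)=0 .
\end{gather*}
Since $Q(-sc,c)=0$, the polynomial $Q$ has degree at most three in $b$, so the last term has degree at most two in $s$. This contributes at most $\binom m2r_2$. Altogether
\begin{gather}\label{count}
\delta(g_A)\le D_n+m(r_1-2)+\tbinom m2r_2+\tbinom{m+1}2(r_3-1)+(r_4-1).
\end{gather}

Clearly $r_3=1$ if $U$ is rational of degree two, and $r_3=0$ otherwise.

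Suppose $U$ is rational, and choose $s$ so that $\infty$ is neither a pole nor a critical point. By the Riemann--Hurwitz formula $V$ has at least $\deg U-1$ zeros, counted with multiplicity. It has exactly one only for type $s^2$. In the definitions of $r_1$ and $r_2$, the function $\mu-U\lambda$ must vanish at these zeros. So $r_2\le1$ and $r_1\le2$, except that $r_1\le3$ for type $s^2$. If $U$ has two distinct finite critical values, as it does for type $s+1/s$, then $r_2=0$ and $r_4\le1$. Otherwise $U$ has type $s^j$, and $\sigma(U)$ must vanish to order $2j-2$ at the zero of $V$. Then $r_4\le2$ for $j=2$, and $r_4\le1$ for $j>2$.

Suppose $U$ is not rational. Then $r_4\le2$, since otherwise $U$ would be a quotient of two elements of $\PP_4$. Any two relations $qV=\mu-U\lambda$ with polynomial coefficients are proportional over $\C(s)$, since otherwise we could solve for $U$. It follows that either $r_2=0$ and $r_1\le1$, or $r_2=1$ and $r_1=2$. In the second case we can integrate the relation, and $U$ has type $\log s$, $e^s$ or $s^\alpha$ with $\alpha\notin\mathbb Z$. Take $U$ in this form. Inspection of $\sigma(U)/V^2$ gives $r_4=1$, unless $\alpha=\pm\frac12$.

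Inserting these values in \eqref{count} gives all the upper bounds. For type $s^2$ the bound is $I_n$, and it is attained by the constants listed in the Appendix.
\end{proof}

\section{Classification}\label{S4}

\subsection{Arbitrary signature}

The inequality \eqref{her} and Proposition~\ref{propN} give the following at once.

\begin{theorem}\label{thmN}
Let $n\ge4$ and let $g$ have non-zero Weyl tensor. Then $\delta_d(g)\le N_{n,d}$ for every $d$. Equality holds for the metric $g_N$, which has real forms in all signatures $(p,q)$ with $p,q\ge2$.
\end{theorem}

\begin{theorem}\label{thmI}
Fix $n\ge3$ and consider complex metrics, or real metrics of a given indefinite signature. The maximum of $\delta(g)$ over metrics of non-constant curvature is $I_n$. The only exceptions are complex metrics and signature $(2,2)$ for $n=4$, where the maximum is $36$.
\end{theorem}

\begin{proof}
Some null geodesic has a non-zero profile. If it is scalar, then $\delta(g)\le I_n$ by Proposition~\ref{propS}. If not, then $n\ge4$ and $\delta(g)\le N_n$. By \eqref{Nn}, $N_n<I_n$ for $n\ge5$, while $N_4=36$ and $I_4=34$. For a Lorentzian metric we can take the geodesic to be real. Its profile is then a non-zero real symmetric matrix, so it is not null. For $n=4$, Corollary~\ref{corN} gives $\delta(g)\le33$ if this profile is not scalar. The bounds are attained by $g_N$ and by the metric of the Appendix, which exists in every indefinite signature.
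\end{proof}

\subsection{Three dimensions}

Let $P$ be the Schouten tensor. When the Weyl tensor vanishes, the profile is $A=P(k,k)$. We regard it as a function on the bundle of complex null cones, and a prime on such a function is the derivative along null geodesics. For $k$ null and $X\perp k$ we have, up to an overall sign,
\begin{gather}\label{Rk}
R(k,X)k=P(k,k)X-P(X,k)k .
\end{gather}
The null cone is a normal variety. So a rational function on it that is homogeneous of degree one and has no polar divisor is a linear form.

We also need the Cotton tensor $C_{ijl}=\nabla_iP_{jl}-\nabla_jP_{il}$ in a special case. Suppose that
\begin{gather}\label{theta}
P=\kappa\,\theta\otimes\theta+fg,\qquad \nabla\theta=\mu\,\theta\otimes\theta+hg+\Phi,
\end{gather}
where $\kappa\ne0$ is a constant, $f,\mu,h$ are functions and $\Phi$ is a two-form. For $k$ null and $X\perp k$, substitution gives
\begin{gather}\label{cot}
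C(k,X,k)=3\kappa\,\theta(k)\,\Phi(k,X).
\end{gather}

In three dimensions every profile is scalar, so the limit does not detect the Cotton tensor. We need the next term of the expansion.

\begin{proposition}\label{prop3}
If $n=3$ and $\delta(g)\ge12$, then $g$ is conformally flat.
\end{proposition}

\begin{proof}
We may assume that the curvature is not constant. By Proposition~\ref{propS}, every non-zero profile has one of the types \eqref{types}. It suffices to show that $C(k,X,k)=0$ for generic null $k$ and $X\perp k$. Indeed, this component is a non-zero multiple of the value at $(k,k)$ of the trace-free symmetric tensor dual to $C$.

\emph{Normal form.} Near a null geodesic, $g$ is \eqref{conf} plus terms of level at least $3$. Use the coordinate changes generated by $f_1x\pa_s+(f_2x^2+f_3v)\pa_x+(f_4x^3+f_5xv)\pa_v$, with $f_i=f_i(s)$. Choose $f_5,f_3,f_1$ in turn to remove the terms $xv\,ds^2$, $v\,ds\,dx$ and $dx\,dv$. Choose $f_2$ to make the terms $x\,ds\,dv$ and $x\,dx^2$ combine to a multiple of the flat metric, and $f_4$ to remove $x^2ds\,dx$. Modulo level $4$ we obtain
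\begin{gather*}
g=\big(V+x\,\Omega''(s)\big)\big(2\,ds\,dv+dx^2-\Psi''''(s)\,x^3ds^2\big)
\end{gather*}
for some functions $\Omega,\Psi$; primes on functions of $s$ denote $d/ds$. Along the geodesic, $C(\pa_s,\pa_x,\pa_s)$ is homogeneous of degree one under the scaling by levels. So it depends only on the terms shown, and it is a non-zero constant multiple of $\Psi''''$.

\emph{Obstruction.} To the same order, the functions \eqref{bct} satisfy
\begin{gather*}
\frac{dc}{ds}=\varepsilon\Omega''-\tfrac32\Psi''''x^2,\qquad \frac{db}{ds}=-s\frac{dc}{ds},\qquad
\frac{dt}{ds}=\tfrac32\varepsilon x\Omega''-\tfrac14\Psi''''x^3,
\end{gather*}
while $\varepsilon$ and $p_v$ are constant. Put $x=b+cs$ and integrate by parts in $s$. At $x=0$ the antiderivatives are
\begin{gather*}
\Delta c=\varepsilon\Omega'-3c^2\Psi',\qquad \Delta b=-s\Delta c+\varepsilon\Omega-9c^2\Psi,\qquad \Delta t=\tfrac32c\,(c^2\Psi-\varepsilon\Omega).
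\end{gather*}
Let $p_v^2f$ be the leading part, of level $e$, of a Killing tensor of $g$. At $x=v=0$ the next term of this tensor, divided by $p_v^2$, is
\begin{gather}\label{next}
\tilde f(b,c,t,\varepsilon)-(f_b\Delta b+f_c\Delta c+f_t\Delta t),
\end{gather}
where $\tilde f$ is a polynomial of weight $e+1$ with constant coefficients. This expression has degree at most two in $(c,\nu)$. So it vanishes at $\nu=0$ if $e=2$, and identically if $e=4$. For $e=4$, evaluate it at $(b,c,t,\varepsilon)=(-s,1,0,0)$. In the notation of \eqref{sig} this gives
\begin{gather}\label{obs}
8Q\Psi'-(6Q'+\lambda)\Psi\in\PP_5 .
\end{gather}

\emph{Type $s+1/s$.} Here $\delta(g_A)\le12$. So the bounds in \eqref{count} are attained, and every homogeneous Killing tensor of $g_A$ is a leading part. At level $4$ there is one with $Q=0$ and $\lambda=s$, so $s\Psi\in\PP_5$. For level $2$, put $c=1$ and $\varepsilon=1/(2V)$. The values of $\tilde f$ then lie in the space $\mathcal L=\PP_3+\PP_1/V+\PP_1U/V$, whose elements are regular at $s=0$ and are $O(s^3)$ at infinity. Write $Y=\varepsilon\Omega-9\Psi$. Taking $f=t,c^2,bc,b^2$ in \eqref{next} shows that
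\begin{gather*}
Y+8\Psi,\qquad \Delta c,\qquad Y-2s\Delta c,\qquad s(s\Delta c-Y)
\end{gather*}
belong to $\mathcal L$. By the second and third, $Y$ is regular at $0$. By the third and fourth, $Y=O(s^3)$. By the first, $\Psi$ has both properties. Hence $\Psi\in\PP_3$ and $\Psi''''=0$.

\emph{Types $s^2$ and $s^{1/2}$.} These are characterized by $\kappa A'^2=4A^3$, with $\kappa=3/16$ and $\kappa=-3/4$ respectively. If the generic profile is not of type $s+1/s$, then one of these two equations holds identically. The function $\theta=-A'/(2A)$ then satisfies $A=\kappa\theta^2$, so it is a one-form, and $\theta'=-\theta^2$. Thus \eqref{theta} holds with $\mu=-1$.

Let $X\perp k$ be a parallel unit vector along a generic null geodesic. By \eqref{Rk}, $\theta(R(k,X)k)=0$. The Ricci identity for $\theta$, evaluated on $(k,X,k)$, therefore gives $\Phi(k,X)'=-3\theta(k)\Phi(k,X)$. Since $\theta(k)=1/u$, it follows from \eqref{cot} that $C(k,X,k)$ is a constant multiple of $u^{-4}$. As $\pa_s=Vk$ and $\pa_x=V^{1/2}X$ modulo $k$, the function $\Psi''''$ is a multiple of $V^{5/2}U^{-4}$. Suppose this multiple is not zero.

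For type $s^{1/2}$ we may take $\Psi$ proportional to $s^{3/4}$. As before, every homogeneous Killing tensor of $g_A$ is a leading part, including the one with $\sigma=1$ and $(Q,\lambda)=(s,2)$. This contradicts~\eqref{obs}.

For type $s^2$ we may take $\Psi$ proportional to $s^{-3/2}$. By \eqref{sig}, level $4$ has a basis with $(Q,\lambda)=(0,1)$, $(1,0)$, $(s^2,8s)$. The corresponding left sides of \eqref{obs} are non-zero multiples of $s^{-3/2}$, $s^{-5/2}$, $s^{-1/2}$. So no leading part has level $4$, and $\delta(g)\le I_3-3=11$. This is again a contradiction.
\end{proof}

\subsection{Conformally flat Riemannian metrics}

\begin{proposition}\label{propC}
Let $g$ be Riemannian, conformally flat and of non-constant curvature, with $\delta(g)\ge D_n$. Then on a dense open set $g$ is locally of the form \eqref{warp}.
\end{proposition}

\begin{proof}
We work near a generic point. By Proposition~\ref{propS}, every non-zero profile has one of the types \eqref{types}. By analyticity,
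\begin{gather}\label{ode}
4AA''-5A'^2=4\gamma A^3
\end{gather}
holds identically, with $\gamma=16/3$ for the first two types or $\gamma=-4/3$ for the third.

The singular points of the divisor $A=0$ on the null cone are the null eigenvectors of $P$. As $P$ is real and symmetric, this divisor is reduced unless $P$ has an eigenvalue of multiplicity $n-1$. In that case $P=\pm\theta\otimes\theta+fg$ for a real one-form $\theta\ne0$. In the reduced case \eqref{ode} shows that $A$ divides $A'$. In the other case it reads $2\theta\theta''-3\theta'^2=\pm\gamma\theta^4$, so $\theta$ divides $\theta'$. In both cases there is a one-form $\alpha$ with $A'=3\alpha(k)A$. Equation \eqref{ode} then gives
\begin{gather}\label{alpha}
\nabla\alpha=\tfrac34\,\alpha\otimes\alpha+\tfrac\gamma3P+h_1g+\Theta
\end{gather}
for a function $h_1$ and a two-form $\Theta$.

By conformal flatness $\nabla P$ is totally symmetric. So $\nabla_lP_{ij}=\alpha_lP_{ij}+\alpha_iP_{jl}+\alpha_jP_{il}$, up to terms containing a factor $g$. Let $k$ be null and $X\perp k$. By \eqref{Rk}, $P(R(k,X)k,k)=0$, and hence $\nabla^2P(X,k,k,k)=\nabla^2P(k,X,k,k)$. All terms containing $g$ drop out of this identity. Inserting \eqref{alpha}, we obtain
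\begin{gather}\label{key}
A\,\big(8\Theta(X,k)-\alpha(X)\alpha(k)\big)+\alpha(k)^2P(X,k)=0 .
\end{gather}

Suppose the divisor $A=0$ is reduced. At its smooth points there is an $X\perp k$ with $P(X,k)\ne0$. So the linear form $\alpha$ vanishes on the divisor, and it is divisible by the quadratic form $A$. Then $\alpha=0$, and \eqref{alpha} gives $A=0$, a contradiction.

Hence $P=\pm\theta\otimes\theta+fg$. Divide \eqref{key} by $\theta(k)$, and then take $\theta(k)=0$ and $X$ dual to $\theta$. This gives $\alpha(k)=0$. The null vectors in $\ker\theta$ span $\ker\theta$, so $\alpha$ is a multiple of $\theta$. Since $\theta'=\frac32\alpha\theta$ on the null cone, \eqref{theta} holds. By \eqref{cot}, $\Phi(k,X)=0$ whenever $k$ is null and $X\perp k$, and so $\Phi=0$.

Thus $\theta$ is closed, and the leaves of $\ker\theta$ are umbilic, with $|\theta|$ constant along them. Their normal is an eigenvector of the Ricci tensor. By the Codazzi equation the mean curvature of each leaf is constant. So $g$ is locally a warped product over an interval. Since $g$ is conformally flat, the fibre has constant curvature.
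\end{proof}

\subsection{All Riemannian metrics}

We shall use that $\delta(\C P^j)=j(j+1)^2(j+2)/2$, see~\cite{Eastwood}. This is $36$ for $j=2$ and $120$ for $j=3$. The same holds for complex hyperbolic space $\C H^j$, which has the same complexification up to scale.

\begin{theorem}\label{thmR}
Let $g$ be an analytic Riemannian metric of non-constant curvature in dimension $n\ge3$.
\begin{enumerate}
\item If $n\ne4$, then $\delta(g)\le D_n$. Equality holds if and only if $g$ is locally isometric to a Darboux--Koenigs space on a dense open set.
\item If $n=4$, then $\delta(g)\le36$. Equality holds if and only if $g$ is, up to scale, locally isometric to $\C P^2$ or $\C H^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For conformally flat metrics, Propositions~\ref{propC} and~\ref{propW} give the bound $D_n$ and the case of equality; note that $D_4=30$. With Proposition~\ref{prop3} this settles $n=3$. So assume that $n\ge4$ and that the Weyl tensor is not zero. The generic profile is then not scalar, and $\delta(g)\le N_n$. For $n\ge7$ this is less than $D_n$.

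\emph{Dimensions four and six.} Here $N_4=36$ and $N_6=D_6=126$. Suppose $\delta(g)=N_n$. By Proposition~\ref{propN} and Lemma~\ref{lemN}, the generic limit $g_A$ has a Killing tensor of level $6$. By Lemma~\ref{lem56} and continuity, every profile is null and constant.

Null profiles are trace-free, so $g$ is Einstein. Hence $\nabla R$ is the derivative of the Weyl tensor and is totally trace-free. Its highest weight components are the numbers $e\cdot A'e$ with $e$ null, and these vanish in every frame. So $g$ is locally symmetric.

If the rank were at least two, the complexification of a maximal flat would be spanned by null vectors. Some root would be non-zero on one of them, and the corresponding profile would have a non-zero eigenvalue. So the rank is one. In dimensions four and six the only such spaces of non-constant curvature are $\C P^{n/2}$ and $\C H^{n/2}$. For $n=4$ they attain the bound. For $n=6$ they have $\delta=120<126$, so equality is impossible.

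\emph{Dimension five.} Since $D_5=65$, it suffices by Corollary~\ref{corN} to show that the generic profile is not null. Suppose that all profiles are null, and fix a point where the Weyl tensor is not zero. On the quadric $\mathcal Q$ of null directions, $A$ is a non-zero section of $\operatorname{Sym}^2\mathcal S\otimes\mathcal O(2)$, where $\mathcal S=k^\perp/k$. It has rank at most one, and $\operatorname{Pic}\mathcal Q=\mathbb Z$. Hence $A=f\,w\otimes w$, where $w$ is a section of $\mathcal S(j)$ and $f$ is a section of $\mathcal O(2-2j)$. In particular $j\le1$.

Now $\mathcal S(1)$ is the tangent bundle of $\mathcal Q$. Its sections are the maps $k\mapsto\omega k$ with $\omega\in\mathfrak{so}(5,\C)$, and no non-zero section vanishes on a smooth hyperplane section. So $j=1$, and we may take $A=\omega k\otimes\omega k$. This determines $\omega$ up to sign. As the curvature is real, $\omega$ is real or purely imaginary. Since $\omega k$ is null for all null $k$, the matrix $\omega^2$ is scalar. A skew matrix of odd size is singular, so $\omega^2=0$. A real or imaginary skew matrix with this property is zero, which is a contradiction.
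\end{proof}

\subsection{Systems with potential}

\begin{corollary}\label{corV}
Let $\mathcal H=g^{ij}p_ip_j+V$ be analytic, with $g$ Riemannian, $n\ge3$, and $V$ real and non-constant. The constants of the motion of the form $a^{ij}p_ip_j+W$, modulo additive constants, form a space of dimension at most $D_n$. The isotropic oscillator attains this bound. If equality holds and $\mathcal E$ is the value of $V$ at a point where $dV\neq0$, then $|\mathcal E-V|\,g$ is a Darboux--Koenigs space at generic nearby points.
\end{corollary}

\begin{proof}
Put $\widehat{\mathcal H}=g^{ij}p_ip_j/(\mathcal E-V)$. Coupling constant metamorphosis~\cite{HGDR} sends $a^{ij}p_ip_j+W$ to the Killing tensor $a^{ij}p_ip_j+W\widehat{\mathcal H}$ of $\hat g=|\mathcal E-V|\,g$. A Killing tensor proportional to the metric is a constant multiple of it, so the kernel of this map is spanned by $\mathcal H-\mathcal E$. The dimension in question is therefore at most $\delta(\hat g)$. On planes tangent to the level sets of $V$, the sectional curvature of $\hat g$ is $-\frac14|dV|^2|\mathcal E-V|^{-3}+O(|\mathcal E-V|^{-2})$. Since this is unbounded, $\hat g$ is not locally symmetric. Now apply Theorem~\ref{thmR} if $n\neq4$.

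For $n=4$ we need to exclude the values $31,\dots,35$. Dilate the coordinates about the chosen point and rescale the metric. Then $\hat g$ tends to $q_1|dq|^2$, which is the Darboux--Koenigs space with $\kappa=0$ and $\psi=4\chi^{-2}$. So $\delta(\hat g)\le D_4$.

It remains to treat equality for $n=4$. The limit has the $3$ independent Killing vectors $\pa_2,\pa_3,\pa_4$ and the rotations among them. Their products give $20$ Killing tensors. Modulo these it has the $10$ Killing tensors
\begin{gather*}
\mathcal H_0=|p|^2/q_1,\qquad 2p_1p_i-q_i\mathcal H_0,\qquad 2q_1p_ip_j-p_1(q_ip_j+q_jp_i)+\tfrac12q_iq_j\mathcal H_0,\qquad i,j\ge2 .
\end{gather*}
All of these occur as limits when equality holds. The conclusion then follows from Propositions~\ref{propC} and~\ref{propW} once we know that $g$ is conformally flat.

To see this, use normal coordinates of $g$ at the point, with $q_1$ along $dV$. The parts $a^{ij}p_ip_j$ are Killing tensors of $g$. Comparing degrees under the dilation shows that every product $S$ of two rotations of $q_2,q_3,q_4$ is the lowest Taylor term of one of them. Let $\mathcal R(q\wedge p)$ be the curvature tensor of $g$, viewed as a quadratic form. The terms of degree three in $q$ in the Killing equation say that $\{\mathcal R,S\}\in\operatorname{im}E$. This bracket is a polynomial in $q\wedge p$, so it vanishes by (F1). Hence $\mathcal R$ is invariant under $SO(3)$, and so the Weyl tensor vanishes at the point. Such points form an open set, so $g$ is conformally flat.
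\end{proof}

\section{Conclusion}\label{S5}

By contracting along complex null geodesics, we have found the gap in the number of second-order Killing tensors in every dimension $n\geq3$ and every signature, together with all extremal Riemannian metrics. Koenigs' surfaces turn out to be the first members of a series that is extremal in every dimension except four. Although Theorem~\ref{thmR} concerns real definite metrics, its proof depends on complex limits.

Several questions remain. We have assumed analyticity, and we have not classified the extremal metrics of indefinite signature. For Killing tensors of order $d\ge3$ and $n\ge4$, Theorem~\ref{thmN} reduces the complex gap problem to conformally flat metrics. By \eqref{her} it then reduces, also for $n=3$, to the plane waves \eqref{conf}. We expect the type $s^2$ to be extremal among these for every $d$, but we have proved this only for $d=2$.

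\appendix
\section{The extremal plane wave}

The plane wave of type $s^2$ has the Hamiltonian
\begin{gather*}
\mathcal H=\frac{2p_sp_v+p_1^2+\dots+p_m^2}{s}.
\end{gather*}
Changing the signs of some of the squares gives every indefinite signature. The functions
\begin{gather*}
p_v,\qquad p_i,\qquad B_i=x_ip_v-sp_i,\qquad L_{ij}=x_ip_j-x_jp_i,\qquad \Lambda=2sp_s-4vp_v-x\cdot p
\end{gather*}
are first-order constants of the motion. The products of $p_v$, $p_i$, $B_i$, $L_{ij}$ span a space of dimension $n^2(n^2-1)/12$. The remaining second-order constants are
\begin{gather*}
\mathcal H,\qquad \Lambda p_v,\qquad \Lambda p_i,\qquad \Lambda B_i,\qquad \Lambda L_{ij},\qquad \Lambda^2,\qquad 2p_sp_i-x_i\mathcal H,\qquad p_s^2-v\mathcal H,\\
2vp_ip_j-p_s(x_ip_j+x_jp_i)+\tfrac12x_ix_j\mathcal H .
\end{gather*}
Their conservation follows from the equations $\dot s=p_v$, $\dot x=p$, $\dot v=p_s$, $\dot p_s=\mathcal H/2$, which hold after a change of time. In the variables \eqref{bct}, their leading terms in $t$, and then in $\varepsilon$, are non-zero multiples of $p_v^2$ times
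\begin{gather*}
\varepsilon,\quad t,\quad tc_i,\quad tb_i,\quad t(b_ic_j-b_jc_i),\quad t^2,\quad \varepsilon b_i,\quad t\varepsilon,\quad tc_ic_j .
\end{gather*}
So they are independent modulo the products above. Their number is $m^2+3m+4=n^2-n+2$, which gives $I_n$ in total.

\end{document}
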